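# A short proof of the ergodicity–localization dichotomy for strongly self-interacting processes on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauthier and Monmarché proved that a diffusion or a velocity jump process on the circle, interacting with its past through a kernel $F(x)F(x')$, is either exponentially ergodic or converges almost surely. We prove their theorem in full, for both processes at once, using two test functions and the intermediate value theorem. The proof needs no excursion estimates, comparison theorems, large deviations, hypoellipticity or control theory.

## 1. The theorem

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$, with its distance $d$, and fix $\lambda>0$. We assume:

**(H)** $F\in C^2(\mathbb S)$ changes sign, has finitely many critical points, and is nonzero at each local extremum.

Let $\mathcal M$ be the finite set consisting of the local minima at which $F>0$ and the local maxima at which $F<0$. We write $Z$ for either of the following Markov processes.

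* The **diffusion** $(X,U)$ on $\mathbb S\times\mathbb R$ solves $dX_t=dB_t-U_tF'(X_t)\,dt$ and $dU_t=F(X_t)\,dt$. Its generator is
$$Lf=\tfrac12\partial_x^2f-uF'(x)\,\partial_xf+F(x)\,\partial_uf .$$
* The **velocity jump process** $(X,U,Y)$ on $\mathbb S\times\mathbb R\times\{\pm1\}$ has generator
$$Lf=y\,\partial_xf+F(x)\,\partial_uf+\big(\lambda+(yuF'(x))_+\big)\big(f(x,u,-y)-f(x,u,y)\big).$$

**Theorem.** *Under (H), the following hold for both processes.*

1. *If $\mathcal M=\emptyset$, then $Z$ has a unique invariant probability measure $\mu$, and $\mu$ has full support. If $\mathbb E e^{\theta|U_0|}<\infty$ for some $\theta>0$, then the law of $Z_t$ converges to $\mu$ exponentially fast in total variation.*
2. *If $\mathcal M\ne\emptyset$, then for every initial law, $X_t$ converges almost surely to a point of $\mathcal M$. Each point of $\mathcal M$ is the limit with positive probability.*

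### Previous work

This is Theorem 1 of Gauthier and Monmarché [4]. They assume that $F$ is smooth, changes sign, is nowhere flat, and is nonzero at every critical point. These assumptions imply (H). Theirs is the only proof I know of. Related results of Benaïm and Gauthier [1] and Lörler [8] give exponential convergence for diffusions whose kernel is built from Laplace eigenfunctions. They use an explicit invariant measure and do not cover general $F$.

The proof in [4] starts from three hitting estimates, each proved separately for the two processes, and then takes the three steps in the table below.

### What is new

We dispense with the hitting estimates and replace each of the three steps.

| Step | In [4] | Here |
|---|---|---|
| Return from large values of $U$ | Stochastic domination of excursions, and an auxiliary process with modified $F$ when $\mathcal M\neq\emptyset$ | One test function, used for both parts of the theorem (Lemma 1) |
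| Localization | Shrinking neighbourhoods, a double sequence of stopping times, Cramér's theorem and an infinite product | One supermartingale on a fixed neighbourhood (Lemma 2), and the zero–one law |
| Minorization and accessibility | Hörmander's theorem, the Stroock–Varadhan support theorem, the bracket criterion of [2] and two control constructions | Removal of the interaction, then the intermediate value theorem (Lemma 3) |

As a by-product, $F$ need only be $C^2$ and may have flat critical points. A remark in [4] also estimates the speed of localization. That estimate is not part of the theorem and is not considered here.

The three-step plan and the use of Harris' theorem come from [4]. The general devices we use are standard: perturbed test functions [6], velocity-dependent Lyapunov functions [3], jump times as coordinates [2, 3], and Girsanov's theorem as a tool for minorization (see, e.g., [7]).

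Apart from textbook probability, we use only the following form of Harris' theorem.

**Harris' theorem** [5, Theorem 1.2]. *Let $P$ be a Markov kernel and $V\ge0$ a measurable function with $PV\le\frac12V+b$ for some $b>0$. Suppose there are $c>0$ and a probability measure $\nu$ such that $P(z,\cdot)\ge c\nu$ whenever $V(z)\le5b$. Then $P$ has a unique invariant probability measure $\mu$, and for some $C,\rho>0$,*
$$d_{TV}\big(P^n(z,\cdot),\mu\big)\le Ce^{-\rho n}(1+V(z))\qquad\text{for all } z,n.$$

### Conventions

We write $P_t$ for the transition kernel, $\|\cdot\|$ for the supremum norm, and $|A|$ for Lebesgue measure (times counting measure in $y$). Set
$$K_R=\{|u|\le R\},\qquad T_m(\varepsilon,R)=\{d(x,m)\le\varepsilon,\ \ u\operatorname{sgn}F(m)\ge R\},\qquad T(\varepsilon,R)=\bigcup_{m\in\mathcal M}T_m(\varepsilon,R).$$
We call the sets $T_m$ *traps*.

Since $|U_t-U_0|\le t\|F\|$, a process started at a point stays in a deterministic compact set on each bounded time interval. Hence both processes are non-explosive and strong Markov. Moreover, $f(Z_t)-\int_0^tLf(Z_s)\,ds$ is a martingale for every $C^2$ function $f$ (Dynkin's formula).

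Replacing $(F,U)$ by $(-F,-U)$ leaves the motion of $X$ unchanged and exchanges positive minima with negative maxima. We refer to this as *symmetry*.

## 2. Drift outside the traps

**Lemma 1.** *For every $\varepsilon>0$ there are $\kappa,\gamma>0$ and a $C^2$ function $V$, bounded above and below by positive multiples of $e^{\kappa|u|}$, such that for all large $R$,*
$$LV\le-\gamma V\quad\text{outside }K_R\cup T(\varepsilon,R).$$

*Proof.* We first treat $u>0$, and look for a bounded function $h$ such that $u+h$ has negative drift. We use the following fact.

> $(*)$ Let $p,q$ be continuous on a compact space, with $q\ge0$ everywhere and $p<0$ on $\{q=0\}$. Then there is $\delta>0$ such that $p-uq\le-\delta$ for all large $u$.

Indeed, the open sets $\{p-nq<0\}$ increase with $n$ and cover the space, so one of them is the whole space.

Let $D\subset\mathbb S$ be the compact set of points at distance at least $\varepsilon$ from every positive local minimum. There is a smooth function $g$ on $\mathbb S$ such that
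$$gF'>0\ \text{ on }\{F'\ne0\},\qquad F+g'<0\ \text{ on }D\cap\{F'=0\},\qquad \int_{\mathbb S}g=0. \tag{1}$$
To construct it, fix $k>\|F\|$, and near each critical point $x_0$ put
$$g(x)=\begin{cases}(x-x_0)^3&\text{if $x_0$ is a local minimum},\\ -k(x-x_0)&\text{if $x_0$ is a local maximum},\\ \pm1-k(x-x_0)&\text{if $F'$ has sign $\pm$ on both sides of $x_0$}.\end{cases}$$
Each piece has the sign of $F'$ on a punctured neighbourhood of $x_0$. Join the pieces smoothly, keeping the sign of $F'$ between consecutive critical points. This gives the first property. The second holds because $F<0$ at every local minimum in $D$. To obtain the third, add a nonnegative bump function supported in $\{F'>0\}$, or subtract one supported in $\{F'<0\}$.

Since $\int g=0$, the function $g$ has a primitive $G$ on $\mathbb S$.

*For the diffusion*, take $h=2G$. Then
$$F+Lh=(F+g')-u\cdot2gF' .$$
By (1), this has the form $p-uq$ required in $(*)$, on $D$.

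*For the jump process*, use (1) and $(*)$ to choose $a>0$ with $F+g'-a|F'|<0$ on $D$, and take $h=2\lambda G+aF+yg$. The terms containing $\lambda$ cancel in $Lh$, and for $u>0$,
$$F+Lh=(F+g'+ayF')-u\cdot2|g|\,(yF')_+ .$$
The coefficient of $u$ vanishes only when $yF'\le0$, and then the first bracket equals $F+g'-a|F'|$. So $(*)$ applies on $D\times\{\pm1\}$.

In both cases, there is $\delta>0$ such that $F+Lh\le-\delta$ for $x\in D$ and all large $u$. Put
$$V_+=e^{\kappa u}(1+\kappa h),$$
where $\kappa>0$ is so small that $\kappa\|h\|\le\frac12$ and $\kappa\|Fh\|\le\frac\delta2$. For $x\in D$ and large $u$,
$$LV_+=\kappa e^{\kappa u}\,(F+Lh+\kappa Fh)\le-\tfrac{\kappa\delta}{2}e^{\kappa u}\le-\tfrac{\kappa\delta}3V_+ .$$

Symmetry gives a corresponding function $V_-$ for $u<0$, and we take $\kappa$ small enough for both. Let $V$ be any positive $C^2$ function equal to $V_+$ for $u\ge1$ and to $V_-$ for $u\le-1$. ∎

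## 3. Staying in a trap

**Lemma 2.** *For every sufficiently small $\varepsilon>0$, the following holds for all large $R$. If $m\in\mathcal M$ and $z\in T_m(\varepsilon,R)$, then*
$$\mathbb P_z\big(d(X_t,m)<2\varepsilon\text{ for all }t\ge0\big)\ge\tfrac12 .$$

*Proof.* By symmetry and rotation, assume that $m=0$ is a positive local minimum. Take $\varepsilon\le\min(1,2/\lambda)$ so small that $xF'(x)>0$ for $0<|x|\le2\varepsilon$. We work in the region $|x|\le2\varepsilon$, $u>0$, where $F\ge F(0)>0$. Set
$$r=(|x|-\varepsilon)_+,\qquad b=\min_{\varepsilon\le|x|\le2\varepsilon}|F'(x)|>0 .$$
Let $w=r^4$ for the diffusion, and $w=(2+y\operatorname{sgn}x)\,r^4$ for the jump process. These functions are $C^2$, and $Lw=0$ where $r=0$. Where $r>0$,
$$Lw=\begin{cases}6r^2-4u|F'|r^3&\text{for the diffusion},\\ 12r^3-2(\lambda+u|F'|)r^4&\text{for the jump process, if }y=\operatorname{sgn}x,\\ -4r^3+2\lambda r^4&\text{for the jump process, if }y=-\operatorname{sgn}x.\end{cases}$$
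Since $r\le\min(1,2/\lambda)$, each expression is at most $12r^2$, and each is nonpositive when $r\ge6/(bu)$. Hence $Lw\le432/(bu)^2$.

On the other hand, $L(1/u)=-F/u^2\le-F(0)/u^2$. With $C=432/(b^2F(0))$, the function
$$W=w+C/u$$
therefore satisfies $LW\le0$.

Let $\tau$ be the first time at which $|X_t|=2\varepsilon$. Up to time $\tau$, the process $U$ increases, so it stays at least $R$. Thus $W(Z_{t\wedge\tau})$ is a nonnegative supermartingale. Its initial value is at most $C/R$, and $W(Z_\tau)\ge\varepsilon^4$ if $\tau<\infty$. So
$$\mathbb P_z(\tau<\infty)\le \frac{C}{R\varepsilon^4},$$
which is at most $\frac12$ for large $R$. ∎

## 4. Minorization

**Lemma 3.** *For every $R>0$ and every sufficiently large $t$, there is $c>0$ such that*
$$P_t(z,A)\ge c\,|A|\qquad\text{for all }z\in K_R\text{ and all Borel }A\subset K_R .$$

*Proof.* **Step 1: removing the interaction.** In the *free* process, $X$ is a Brownian motion (diffusion case), or has a velocity $Y$ that flips at the constant rate $\lambda$ (jump case). As before, $U_s=u+\int_0^sF(X_v)\,dv$. We claim that the law of $Z$ on $[0,t]$ dominates a positive multiple of the free law, uniformly in $z\in K_R$. Note that $|U|\le R+t\|F\|$ on $[0,t]$.

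For the diffusion, Girsanov's theorem gives the density
$$\exp\Big(-\int_0^tUF'(X)\,dX-\frac12\int_0^tU^2F'(X)^2\,ds\Big)$$
with respect to the free law. The exponent is bounded by a deterministic constant, because Itô's formula gives
$$\int_0^tUF'(X)\,dX=\big[UF(X)\big]_0^t-\int_0^t\Big(F(X)^2+\tfrac12UF''(X)\Big)ds .$$

For the jump process, generate the additional flips by thinning an independent Poisson process of rate $\Lambda=(R+t\|F\|)\|F'\|$. With probability $e^{-\Lambda t}$ it has no point in $[0,t]$, and then $Z$ coincides with the free process.

This proves the claim, so it suffices to treat the free process. The idea is to move $X$ to a point $\alpha$, hold it near $\alpha$ for a long time, and then move it to its target. As $\alpha$ varies, $U_t$ sweeps out $[-R,R]$.

**Step 2: two parameters.** Lift $X$ to $\mathbb R$, with $X_0=x\in[0,2\pi)$. For $t>16$, consider the displacements
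$$\xi=X_8-X_0,\qquad \zeta=X_t-X_{t-8}$$
over the two end intervals $[0,8]$ and $[t-8,t]$. (All that matters about $8$ is that $8\ge2\pi+1$.) Let $\omega$ denote the remaining randomness, defined as follows.

* For Brownian motion, $\omega$ consists of the increments on $[8,t-8]$ and the Brownian bridges on the two end intervals. Given $\omega$, the variables $\xi,\zeta$ are independent $N(0,8)$.
* For the jump process, first condition on there being exactly one flip in each end interval. This costs only the factor $(8\lambda e^{-8\lambda})^2$. Let $\omega$ be the set of flip times in $[8,t-8]$. The two end flips are independent and uniformly placed. A flip $s$ time units into an end interval gives displacement $\pm(2s-8)$, with the sign determined by $Y_0$ and $\omega$. So given $\omega$, the variables $\xi,\zeta$ are independent and uniform on $[-8,8]$.

In both cases:

* **(i)** $\omega$ determines $X_s-X_8$ for $8\le s\le t-8$, and also $Y_t$ in the jump case;
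* **(ii)** given $\omega$, the density of $(\xi,\zeta)$ on $[-8,8]^2$ is at least an absolute constant $c_0>0$;
* **(iii)** for fixed $\omega$, each $X_s$ is a $1$-Lipschitz function of each of $\xi$ and $\zeta$.

**Step 3: the intermediate value theorem.** In the jump case we may assume that $A$ lies in a single sheet $\{y=y'\}$. In both cases we then regard $A$ as a subset of $[0,2\pi)\times[-R,R]$.

Since $F$ changes sign, there are $x_\pm\in[0,2\pi]$ and $\eta\in(0,1]$ such that $\pm F\ge\eta$ on $[x_\pm-\eta,x_\pm+\eta]$. Let $t$ be any time with
$$\eta(t-16)\ge2R+16\|F\|. \tag{2}$$
Call $\omega$ *good* if $|X_s-X_8|\le\eta$ on $[8,t-8]$ and, in the jump case, $Y_t=y'$. The probability of this event does not depend on $(x,u)$, and it is positive. For Brownian motion this is standard. For the jump process it is enough to have $N$ nearly equally spaced flips in $[8,t-8]$, with $N$ large and of the right parity.

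Fix a good $\omega$, and change variables from $(\xi,\zeta)$ to $(\alpha,\beta)=(X_8,X_t)$. Explicitly,
$$\xi=\alpha-x,\qquad\zeta=\beta-\alpha-(X_{t-8}-X_8).$$
The Jacobian is $1$, so by (i) and (ii), the conditional density of $(\alpha,\beta)$ is at least $c_0$ on $[0,2\pi]^2$.

On this square write $U_t=\Phi_\beta(\alpha)$. By (iii), the map $\Phi_\beta:[0,2\pi]\to\mathbb R$ is Lipschitz with constant $\ell=2t\|F'\|$. By (2),
$$\Phi_\beta(x_+)\ge-R-16\|F\|+\eta(t-16)\ge R,$$
and likewise $\Phi_\beta(x_-)\le-R$. Hence the range of $\Phi_\beta$ contains $[-R,R]$, and in particular it contains the section $A_\beta=\{v:(\beta,v)\in A\}$.

An $\ell$-Lipschitz map enlarges Lebesgue measure by a factor of at most $\ell$, so $|\Phi_\beta^{-1}(A_\beta)|\ge|A_\beta|/\ell$. Therefore, for the free process,
$$\mathbb P(Z_t\in A\mid\omega)\ \ge\ c_0\int_0^{2\pi}|\Phi_\beta^{-1}(A_\beta)|\,d\beta\ \ge\ \frac{c_0}{\ell}\,|A| .$$
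Integrating over good $\omega$ completes the proof. ∎

## 5. Proof of the theorem

### Part 1

When $\mathcal M=\emptyset$ there are no traps. Lemma 1 gives $LV\le-\gamma V+\gamma b$ everywhere, for some $b>0$. By Dynkin's formula,
$$P_tV\le e^{-\gamma t}V+b\qquad\text{for all }t\ge0 .$$
Choose $R$ with $\{V\le5b\}\subset K_R$. Then choose $t$ so large that $e^{-\gamma t}\le\frac12$ and Lemma 3 applies. Harris' theorem applies to $P_t$, which therefore has a unique invariant probability measure $\mu$.

For every $s\ge0$, the measure $\mu P_s$ is also $P_t$-invariant, so it equals $\mu$. Thus $\mu$ is the unique invariant probability measure of $Z$.

For every large $R$ we have $\mu(K_R)>0$. Invariance and Lemma 3 give $\mu(A)\ge c\,\mu(K_R)\,|A|$ for $A\subset K_R$, with $c=c(R)>0$. So $\mu$ has full support.

The distance to $\mu$ is nonincreasing in time, so the bound in Harris' theorem gives constants $C,\rho>0$ with
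$$d_{TV}\big(P_s(z,\cdot),\mu\big)\le Ce^{\kappa|u|-\rho s}\qquad\text{for all $z$ and all }s\ge0 .$$
The left side is at most $1$, so the inequality remains true when the right side is raised to the power $a=\min(1,\theta/\kappa)$. Integrating over the initial law,
$$d_{TV}\big(\mathrm{Law}(Z_s),\mu\big)\le C^a\,e^{-a\rho s}\,\mathbb Ee^{\theta|U_0|}.$$

### Part 2

It suffices to treat deterministic initial states. Fix a small $\varepsilon>0$, take $R$ large enough for Lemmas 1 and 2, and write $T=T(\varepsilon,R)$. Consider the event
$$\Gamma=\Big\{\limsup_{t\to\infty}d(X_t,\mathcal M)\le2\varepsilon\Big\},$$
which is invariant under time shifts. We bound $\mathbb P_z(\Gamma)$ from below, uniformly in $z$.

* If $z\in T$, then $\mathbb P_z(\Gamma)\ge\frac12$ by Lemma 2.
* Lemma 3, applied with $R+1$ and $A=T\cap K_{R+1}$, gives $t$ and $p\in(0,1]$ such that $P_t(z,T)\ge p$ for all $z\in K_R$. Hence $\mathbb P_z(\Gamma)\ge p/2$ on $K_R$.
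* For any other $z$, let $\sigma$ be the hitting time of the closed set $K_R\cup T$. Lemma 1 and Dynkin's formula give $\gamma\,(\inf V)\,\mathbb E_z[\sigma\wedge s]\le V(z)$ for all $s$. So $\sigma<\infty$ almost surely, and $\mathbb P_z(\Gamma)\ge p/2$ by the strong Markov property.

Let $(\mathcal F_t)$ be the natural filtration. By Lévy's zero–one law and the Markov property, almost surely,
$$\mathbf 1_\Gamma=\lim_{n\to\infty}\mathbb P_z(\Gamma\mid\mathcal F_n)=\lim_{n\to\infty}\mathbb P_{Z_n}(\Gamma)\ge p/2>0 .$$
Thus $\mathbb P_z(\Gamma)=1$. Letting $\varepsilon\to0$ along a sequence shows that $d(X_t,\mathcal M)\to0$ almost surely. Since $X$ is continuous and $\mathcal M$ is finite, $X_t$ converges to a point of $\mathcal M$.

Finally, fix $m\in\mathcal M$ and an initial state $z$. Take $\varepsilon$ and $R$ as in Lemma 2, with $\varepsilon$ so small that no other point of $\mathcal M$ is within distance $2\varepsilon$ of $m$. Choose $R'>R$ with $z\in K_{R'}$. Lemma 3, applied with $R'$, shows that $Z$ reaches $T_m(\varepsilon,R)$ with positive probability. By Lemma 2, $X$ then stays within $2\varepsilon$ of $m$ forever with probability at least $\frac12$. On that event its limit is $m$. ∎
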